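\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\BH}{\mathbb H}
\newcommand{\CS}{\mathcal S}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Isom}{Isom}

\title{Ranks of mapping tori via gapless subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Biringer and Souto: when the monodromy of a genus $g$ surface bundle over the circle moves every vertex of the curve complex far enough, the fundamental group of the bundle has rank $2g+1$ and a single Nielsen class of generating sets of that size.
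\end{abstract}

\maketitle

\section{Introduction}

Fix a closed, orientable surface $S$ of genus $g\geq 2$ and a homeomorphism $\phi:S\to S$, which may reverse orientation. Gluing the two ends of $S\times[0,1]$ by $\phi$ produces the \emph{mapping torus} $M_\phi$. The groups $\Pi=\pi_1S$ and $G=\pi_1M_\phi$ fit into an exact sequence
$$1\longrightarrow \Pi\longrightarrow G\longrightarrow \BZ\longrightarrow 1,$$
so the \emph{rank} of $G$, the least size of a generating set, is at most $2g+1$. It can be much smaller, since one manifold may have fibers of arbitrarily large genus. Our purpose is to give a simpler proof of the following criterion for equality.

\begin{theorem}[Biringer--Souto \cite{BS}]\label{main}
There is a constant $L=L(g)$ such that $\tau(\phi)\geq L$ implies that
$$\rank(\pi_1M_\phi)=2g+1$$
and that any two generating sets of $\pi_1M_\phi$ with $2g+1$ elements are Nielsen equivalent.
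\end{theorem}

Here $\tau(\phi)=\min_\alpha d(\alpha,\phi(\alpha))$, where $\alpha$ ranges over the vertices of the \emph{curve complex} $C(S)$. These vertices, which we call \emph{curves}, are the isotopy classes of essential simple closed curves, and two of them span an edge of length one if they can be made disjoint. We regard an ordered generating set as a surjection from a free group $F$ onto $G$. Its \emph{Nielsen class} is its orbit under $\mathrm{Aut}(F)$.

The conclusion of Theorem \ref{main} was first obtained by Souto \cite{Souto} for high powers of a pseudo-Anosov map, and then by Biringer \cite{Biringer} for all but finitely many $M_\phi$ with a given lower bound on injectivity radius. The proof of the general case in \cite{BS} represents a generating set by a shortest graph in $M_\phi$, filters this graph using a proposition from \cite{Biringer}, and bounds the diameters of the successive subgraphs in an electrified metric. Each step requires comparing a subgraph with the convex core of the group that it carries. A separate argument, later made effective by Aougab--Patel--Taylor \cite{APT}, relates the electrified metric to $C(S)$.

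We keep the outer strategy, which is to enlarge free factors of $F$ until one of them maps onto $\Pi$. The inductive estimates, however, are replaced by a condition on subgroups alone. We call a subgroup \emph{gapless} if the set of points that its nontrivial elements move a bounded amount cannot be divided between two distant half-spaces. Joining nearby gapless groups gives a gapless group \emph{with the same constant}, for a trivial reason. We can therefore start with a maximal system of gapless free factors and argue only once. No graph has to be compared with a convex core, and a count of short curves takes the place of the electrified metric.

In particular, we do without the filtration from \cite{Biringer}, the tameness and covering theorems, and the results of Brock--Bromberg, Freedman--Hass--Scott and Otal that are used in \cite{BS}. As in that paper, we rely on hyperbolization, the Margulis lemma, Thurston's description of convex hull boundaries, Canary's interpolation of surfaces, and Nielsen uniqueness for surface groups. We also quote the Scott--Swarup theorem, and we use the hyperbolicity of $C(S)$ to pass from stable translation length to $\tau$.

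Several ideas below are borrowed. Proposition \ref{short}, which we prove from scratch, is a form of a theorem of Kapovich--Weidmann \cite[Theorem 2.4]{KW}, and its shortening move descends from the carrier graph arguments of \cite{White,Souto,Biringer}. Enlarging a convex hull by points of small displacement is done in \cite{KW,Biringer,BS}. Being gapless is a variant of having uniformly perfect limit set, whose relation to short curves on the convex hull boundary is well known; see \cite{BC}. Short curves are counted along sweepouts in \cite{Brock,APT}. The observation that a fiber meeting a convex core must meet its boundary comes from \cite[\S6]{BS}, and the final count of ranks is that of \cite{Souto}.

\subsection*{Organization of the paper}
In Section \ref{top} we deduce Theorem \ref{main} from two propositions. Section \ref{prelim} states the background results, and Section \ref{counting} bounds $\tau(\phi)$ by counting curves. The two propositions are proved in Sections \ref{edges} and \ref{last}.

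\section{The proof of Theorem \ref{main}}\label{top}

If $\tau(\phi)$ is large, then no nonzero power of $\phi$ fixes a curve (Fact \ref{stable}). So we assume throughout that $\phi^2$ is pseudo-Anosov. Then $M_{\phi^2}$ is hyperbolic \cite{Thurston}, and by Mostow rigidity the action of its fundamental group on $\BH^3$ extends to an isometric action of $G$. (We square only to allow $\phi$ to reverse orientation.) All nontrivial elements of $\Pi$ are loxodromic.

A \emph{splitting} of a finitely generated free group $F$ is a simplicial tree $T$ on which $F$ acts with trivial edge stabilizers and finite quotient. Its \emph{factors} are the nontrivial vertex stabilizers $F_v$. By Bass--Serre theory,
\begin{equation}\label{product}
F\cong A_1*\cdots*A_k*\pi_1(T/F),
\end{equation}
where the $A_i$ are suitable representatives of the conjugacy classes of factors.

Fix a splitting and a homomorphism $\rho:F\to\Isom(\BH^3)$. Suppose that each factor $A$ is assigned a nonempty closed convex set $Q_A\subset\BH^3$, with $Q_{sAs^{-1}}=\rho(s)Q_A$ for all $s\in F$. A \emph{configuration} is any splitting $T$ with these same factors, together with a $\rho$-equivariant assignment of sets $Q_v\subset\BH^3$ to its vertices, such that $Q_v=Q_{F_v}$ if $F_v\neq1$ and $Q_v$ is a point if $F_v=1$. The \emph{length} of an edge $[u,v]$ is $d(Q_u,Q_v)$.

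\begin{proposition}[Short edges, see \S\ref{edges}]\label{short}
For every $n$ there is $R(n)\geq2$ as follows. In the setting above, suppose that $\rank F\leq n$, that $F$ itself is not a factor, that $\rho$ is not injective, and that for each factor $A$,
\begin{equation}\label{moves}
d(x,\rho(a)x)\geq 2\quad\text{for all } a\in A\setminus\{1\}\text{ and }x\notin Q_A.
\end{equation}
Then some configuration has an edge $[u,v]$ of length at most $R(n)$ such that either
\begin{enumerate}
\item[(a)] $v=su$ for some $s\in F$, or
\item[(b)] $u$ and $v$ lie in different orbits, and $F_u$ and $F_v$ are both nontrivial.
\end{enumerate}
\end{proposition}

From now on, $R=R(2g+1)$. For $\gamma\in\Pi\setminus\{1\}$, the set
$$Z_r(\gamma)=\{x\in\BH^3 : d(x,\gamma x)\leq r\}$$
is either empty or a closed convex tube, possibly of radius zero, about the axis of $\gamma$. For a subgroup $H\leq\Pi$, put
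$$Z(H)=\bigcup_{\gamma\in H\setminus\{1\}}Z_R(\gamma),$$
and let $Q(H)$ be the closed convex hull of $Z(H)$.

\begin{definition}
A subgroup $H\leq \Pi$ is \emph{gapless} if $Z(H)$ is nonempty and, whenever $Z(H)$ is covered by two closed half-spaces at distance more than $R$ from each other, it is contained in one of them.
\end{definition}

\begin{lemma}[Joining gapless groups]\label{join}
Let $H\leq\Pi$, and let $\mathcal Q$ be a nonempty $H$-invariant family of sets, each of which is either a point of $Z(H)$ or is $Q(H')$ for some gapless $H'\leq H$. Suppose that any two members of $\mathcal Q$ are joined by a finite chain of members in which consecutive ones are at distance at most $R$. Then $H$ is gapless.
\end{lemma}

\begin{proof}
Clearly $Z(H)\neq\emptyset$. Suppose that it is covered by closed half-spaces $U,V$ with $d(U,V)>R$. Each member of $\mathcal Q$ lies in $U$ or in $V$, and the chains force them all to lie in the same one, say $U$. Thus $U$ contains an $H$-orbit, and hence contains the axis of every $\gamma\in H\setminus\{1\}$. A nonempty $Z_R(\gamma)$ is connected and contains this axis, so it also lies in $U$.
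\end{proof}

The hypothesis on $\phi$ enters through the next statement.

\begin{proposition}[see \S\ref{last}]\label{fiber}
There is $L=L(g)$ such that the following holds when $\tau(\phi)\geq L$. Let $Q$ be either a point of $\BH^3$ or the set $Q(H)$, where $H\leq\Pi$ is gapless, of infinite index, and of rank at most $2g+1$. Then every $s\in G$ with $d(Q,sQ)\leq R$ lies in $\Pi$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=\rank G\leq 2g+1$, and let $\rho:F\to G$ be any surjection from the free group of rank $n$. It is not injective, since $G$ is not free. For every free factor $A$ of $F$, minimality of $n$ gives
\begin{equation}\label{samerank}
\rank\rho(A)=\rank A.
\end{equation}

Consider the splittings of $F$ in which every factor maps onto a gapless subgroup of infinite index in $\Pi$. A Cayley tree, having no factors, is one of these. Choose one that maximizes the \emph{complexity} $\sum_i(2\rank A_i-1)\leq 2n$, in the notation of \eqref{product}, and set $Q_A=Q(\rho(A))$. Subgroups of infinite index in $\Pi$ are free, and free groups of finite rank are Hopfian, so \eqref{samerank} shows that $\rho$ is injective on each factor. As $R\geq 2$, condition \eqref{moves} holds.

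Let $T$ and $e=[u,v]$ be the configuration and edge given by Proposition \ref{short}. Let $T'$ be the component of $F\cdot e$ containing $e$, and let $A$ be its stabilizer. Then
$$A=F_u*\langle s\rangle\ \text{ in case (a)},\qquad A=F_u*F_v\ \text{ in case (b)}.$$
In case (a) we have $d(Q_u,\rho(s)Q_u)\leq R$, so $\rho(s)\in\Pi$ by Proposition \ref{fiber}. Hence $H=\rho(A)$ lies in $\Pi$ in both cases. Moreover $H$ is gapless, by Lemma \ref{join} applied to the sets $Q_w$, where $w$ is a vertex of $T'$. (If $F_u=1$, then $\rho(s)\neq1$ by \eqref{samerank}, and these sets are points of $Z_R(\rho(s))$.)

Collapsing each translate of $T'$ to a point gives a splitting of larger complexity whose only new factors are the conjugates of $A$. By maximality, $H$ must have finite index $m$ in $\Pi$. Now $A$ is a proper free factor of $F$, because $H\neq G$, so
$$m(2g-2)+2=\rank H=\rank A\leq n-1\leq 2g.$$
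Therefore $m=1$ and $n=2g+1$.

We have also found a basis $a_1,\dots,a_{2g},t$ of $F$ such that the $\rho(a_i)$ generate $\Pi$. Any two generating $2g$-tuples of $\Pi$ are Nielsen equivalent, by Zieschang \cite{Zieschang} for $g\neq3$ and Louder \cite{Louder} in general. Finally, $\rho(t)$ generates $G/\Pi\cong\BZ$, so it can be turned into any other such element by inverting it if necessary and multiplying by a word in the $\rho(a_i)$. Thus there is only one Nielsen class.
\end{proof}

\section{Preliminaries}\label{prelim}

From here on, \emph{bounded} means bounded above in terms of $g$ alone.

\subsection{Curves and short loops}
The graph $C(S)$ is Gromov hyperbolic \cite{MM}. For an isometry $\psi$ of a $\delta$-hyperbolic geodesic space, $\inf_x d(x,\psi x)$ exceeds the stable translation length $\lim_k d(x,\psi^kx)/k$ by at most a constant depending on $\delta$ \cite[Ch.~10, Proposition 6.4]{CDP}. This gives:

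\begin{fact}\label{stable}
There is $c=c(g)$ such that $\tau(\phi)\leq d(\alpha,\phi^k(\alpha))+c$ for every homeomorphism $\phi$ of $S$, every curve $\alpha$ and every $k\neq0$.
\end{fact}

On a closed hyperbolic surface, a shortest essential loop at a point is simple. Since the area is determined by the genus, we can fix $B=B(g)$ such that, in any hyperbolic metric on $S$, every point lies on an essential simple loop of length at most $B$. By the collar lemma, two curves of length at most $B+1$ in the same metric have bounded intersection number, so their distance in $C(S)$ is at most some $\Delta=\Delta(g)$.

In an orientable hyperbolic $3$-manifold, the distance from the $\epsilon$-thin part of a Margulis tube to the boundary of the tube tends to infinity uniformly as $\epsilon\to0$; see \cite{BM} or \cite[Theorem 1.1]{FPS}. Hence:

\begin{fact}\label{margulis}
There is $\epsilon_0=\epsilon_0(g)>0$ such that if $\gamma\in\Pi\setminus\{1\}$ and $x\in Z_{\epsilon_0}(\gamma)$, then all elements of $\Pi$ moving $x$ at most $B+2$ lie in the maximal cyclic subgroup of $\Pi$ containing $\gamma$.
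\end{fact}

\subsection{Convex hulls}\label{hulls}
Let $H\leq\Pi$ be nontrivial, finitely generated and of infinite index. Write $\Lambda$ for its limit set, $K=K(H)\subset\BH^3$ for the convex hull of $\Lambda$, and $\partial K$ for the frontier of $K$ in $\BH^3$. Scott and Swarup \cite{SS} proved that $H$ is geometrically finite, so $K/H$ is compact. As $H$ is free, it follows that $\Lambda\neq\partial_\infty\BH^3$.

If $H$ is cyclic, then $K=\partial K$ is its axis. Otherwise, let $\tilde\Sigma$ be $\partial K$ with its path metric; when $K$ lies in a plane, we instead let $\tilde\Sigma$ consist of the two sides of $K$, glued along their boundary geodesics. By a theorem of Thurston, $\tilde\Sigma$ is a complete hyperbolic surface \cite[\S1.12]{EM}. It maps onto $\partial K$ by an equivariant $1$-Lipschitz map, and one sees in the Klein model that $\tilde\Sigma\cup\Lambda$ is a $2$-sphere. The closed surface $\Sigma=\tilde\Sigma/H$ is homeomorphic to the boundary of a metric neighborhood of $K/H$, so $\chi(\Sigma)=2-2\rank H$.

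\subsection{Sweepouts}
Let $\hat M=\BH^3/\Pi\cong S\times\BR$.

\begin{theorem}[Canary, Brock]\label{sweep}
There is a continuous path $(\sigma_t)_{t\in\BR}$ in the Teichm\"uller space of $S$, with $\sigma_{t+1}=\phi(\sigma_t)$, such that for each $t$ there is a $1$-Lipschitz map $f_t:(S,\sigma_t)\to\hat M$ homotopic to the inclusion of the fiber.
\end{theorem}

This is Canary's interpolation \cite[\S5]{Canary} between a useful simplicial hyperbolic surface and its deck translate, uniformized as in \cite[proof of Lemma 4.2]{Brock} and extended periodically; see also \cite[\S2.3]{APT}. Alternatively, by \cite[Theorem 1]{Tholozan}, the hyperbolic structures admitting such a map with Lipschitz constant less than $1$ form a nonempty connected open set, and this set is $\phi$-invariant.

Let $X_t\subset\BH^3$ be the preimage of $f_t(S)$. It is connected and $\Pi$-invariant. Since $\Pi$ is normal in a cocompact group, $X_t$ accumulates on all of $\partial_\infty\BH^3$.

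\begin{fact}\label{cross}
If $s\in G\setminus\Pi$, then each $X_t$ meets every nonempty, path connected, $s$-invariant subset of $\BH^3$.
\end{fact}

Indeed, the $\langle s\rangle$-translates of a path from $y$ to $sy$ project to a line running from one end of $\hat M$ to the other, while $f_t(S)$ is homologous to the fiber and so separates the ends.

\section{Short loops and the curve complex}\label{counting}

For $E\subset\BH^3$, let $\CS(E)$ be the set of curves represented by an element of $\Pi$ that moves some point of $E$ at most $B$. The \emph{weight} of $E$ is the cardinality of $\CS(E)$. Weight is subadditive. Since $G$ acts on conjugacy classes in $\Pi$ through the powers of $\phi$, weight is also $G$-invariant, and
$$\CS(\Pi\cdot E)=\CS(E),\qquad \CS(G\cdot E)=\bigcup_{k\in\BZ}\phi^k\CS(E).$$

\begin{lemma}\label{weights}
Each set $Z_{\epsilon_0}(\gamma)$ has weight at most one. Unit balls, and hence paths of bounded length, have bounded weight.
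\end{lemma}

\begin{proof}
The elements of a cyclic subgroup of $\Pi$ represent at most one curve. So Fact \ref{margulis} gives the first assertion, and also the second when the center $x$ of the ball lies in some $Z_{\epsilon_0}(\gamma)$. For any other $x$, the orbit $\Pi x$ is $\epsilon_0$-separated, so it has boundedly many points within $B+2$ of $x$.
\end{proof}

\begin{lemma}\label{count}
If $E$ has weight at most $N$ and $G\cdot E$ meets every $X_t$, then $\tau(\phi)\leq N\Delta+c$.
\end{lemma}

\begin{proof}
For $\alpha\in\CS(G\cdot E)$, let $I_\alpha$ be the open set of times $t$ at which $\alpha$ has $\sigma_t$-length less than $B+1$. These sets cover $\BR$: given $t$, take a point of $S$ that $f_t$ sends into the projection of $G\cdot E$, and an essential simple loop of length at most $B$ through it.

Form a graph whose vertices are the $\alpha$ with $I_\alpha\neq\emptyset$, joining $\alpha$ to $\beta$ if $I_\alpha$ meets $I_\beta$. Adjacent vertices are within $\Delta$ in $C(S)$. The graph is connected because $\BR$ is, and it is infinite because it is $\phi$-invariant and no curve is periodic. So it has a connected subgraph with exactly $N+1$ vertices. Two of these lie in the same $\phi$-orbit, and they are within $N\Delta$ in $C(S)$. Now apply Fact \ref{stable}.
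\end{proof}

\section{Convexity and short edges}\label{edges}

The proof of Proposition \ref{short} rests on a familiar property of broken geodesics.

\begin{fact}\label{broken}
Let $y_0,\dots,y_k$ be the vertices of a broken geodesic in $\BH^3$ with all sides of length at least $2$ and all angles at least $\pi/2$. Then $y_j\neq y_0$ for $j\geq1$.
\end{fact}

\begin{proof}
Put $U_i=\{x: d(x,y_{i+1})\leq d(x,y_i)\}$. Since $\sinh 1>1$, a half-space at distance at least $1$ from $y_i$ has visual radius less than $\pi/4$ from there. So $U_i$ is disjoint from $\{x:d(x,y_{i-1})\leq d(x,y_i)\}$, and therefore $U_i\subset U_{i-1}$. Thus $y_j\in U_{j-1}\subset U_0$, while $y_0\notin U_0$.
\end{proof}

Assume the hypotheses of Proposition \ref{short}. The \emph{length} of a configuration is the sum of the lengths of its edges, one from each orbit. Its \emph{excess} is its length minus the infimum of the lengths of all configurations. Every configuration has an edge, since $F$ is not a factor.

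\begin{lemma}\label{excess}
A configuration $T$ of excess at most $D$ has an edge of length at most $2D+6$.
\end{lemma}

\begin{proof}
Suppose not. Closed convex sets at positive distance share no ideal point, so they are joined by a shortest segment. Choose such segments equivariantly for the edges of $T$. For an oriented edge $e$ starting at $u$, let $x_e$ be the point of its segment at distance $D+2$ from $Q_u$. If $\bar e$ is the reverse of $e$, then $d(x_e,x_{\bar e})\geq2$.

We claim that $d(x_e,x_{e'})\geq2$ whenever $e\neq e'$ start at the same vertex $u$. If $e'=ae$ for some $a\in F$, then $a\in F_u\setminus\{1\}$, and this is \eqref{moves}. Otherwise, subdivide every edge of $T$ into three, placing the new vertices $w_e$ at the points $x_e$. This does not change the length. The edges $[u,w_e]$ and $[u,w_{e'}]$ lie in different orbits, so we may equivariantly slide the second along the first, replacing it by an edge $[w_e,w_{e'}]$. The result is a tree with the same vertex stabilizers, and hence is a configuration. The length has dropped by $D+2-d(x_e,x_{e'})$. It cannot drop by more than $D$, which proves the claim.

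In the same situation, both $x_e$ and $x_{e'}$ lie in the closed $(D+2)$-neighborhood of $Q_u$. This set is convex, and $x_e$ is its nearest point to $x_{\bar e}$. So the angle at $x_e$ between $x_{e'}$ and $x_{\bar e}$ is at least $\pi/2$. Consequently, for every reduced edge path $e_1,\dots,e_k$ in $T$, Fact \ref{broken} applies to
$$x_{e_1},\ x_{\bar e_1},\ x_{e_2},\ x_{\bar e_2},\ \dots,\ x_{e_k},\ x_{\bar e_k}.$$
Take a reduced path whose first and last edges, ignoring orientation, differ by a nontrivial element of $\ker\rho$. Then $x_{e_1}$ equals $x_{e_k}$ or $x_{\bar e_k}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{short}]
An edge satisfying neither (a) nor (b) can be written as $[u,v]$, where $F_u=1$ and $u,v$ lie in different orbits. Collapsing its orbit and keeping $Q_v$ gives a configuration with one fewer orbit of edges. Since $Q_u$ is a point, the length grows by at most $(\mathrm{valence}(u)-2)\,d(Q_u,Q_v)$.

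Start with a configuration of excess at most $D_0=1$. Collapses at vertices of valence at most two cost nothing. So we may assume that $T/F$ is a single loop or that all vertices with trivial stabilizer have valence at least three. In the second case, if $T/F$ has $m$ edges and $j$ such vertices, then $3j\leq 2m$, while $m\leq n+j-1$ by \eqref{product}. In both cases $T/F$ has at most $3n$ edges, so its valences are at most $6n$.

Lemma \ref{excess} gives an edge of length at most $2D_0+6$. If it satisfies (a) or (b), we stop. If not, we collapse it, obtain a configuration of excess at most $D_1=D_0+6n(2D_0+6)$, and repeat. There can be at most $3n$ collapses, so $R(n)=2D_{3n}+6$ works.
\end{proof}

\section{The proof of Proposition \ref{fiber}}\label{last}

Let $H\leq\Pi$ be gapless, of infinite index and of rank at most $2g+1$. We use the notation of \S\ref{hulls}. The plan is to apply Lemma \ref{count} to the union of $\partial K$ and a path from $K$ to $sK$. We first show that $K$ has no narrow necks.

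\begin{lemma}\label{neck}
There is $\epsilon_1=\epsilon_1(g)>0$ such that if $H$ is not cyclic, then $\tilde\Sigma$ has no simple closed geodesic of length at most $\epsilon_1$.
\end{lemma}

\begin{proof}
Suppose that $\beta$ is such a geodesic, of small length $\epsilon$. Work in the ball model, centered at a point $p$ of the image of $\beta$. The curve $\beta$ cuts the sphere $\tilde\Sigma\cup\Lambda$ into two disks, and both meet $\Lambda$ because $\beta$ is essential in $\tilde\Sigma$. This partitions $\Lambda$ into nonempty closed sets $\Lambda^+$ and $\Lambda^-$.

A geodesic from $\Lambda^+$ to $\Lambda^-$ joins the two sides of $\beta$ within the ball $K\cup\Lambda$, so it meets the disk obtained by coning $\beta$ to $p$. (If $K$ is planar, it meets the image of $\beta$ itself.) It therefore passes within $\epsilon$ of $p$, and its endpoints make an angle of at least $\pi-2\epsilon$ at $p$. So $\Lambda^+$ and $\Lambda^-$ are nearly antipodal sets, each of angular diameter at most $4\epsilon$.

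We claim that every $\gamma\in H\setminus\{1\}$ moves $p$ more than $\log\frac1{4\epsilon}$. If not, then $\gamma$ is $\frac1{4\epsilon}$-Lipschitz on the sphere at infinity. The sets $\gamma\Lambda^\pm$ then have diameter at most $1$ and cover $\Lambda$, so they are $\Lambda^+$ and $\Lambda^-$ in some order. Thus $\gamma^2$ preserves both of these closed sets, and each contains a fixed point of $\gamma$. But $\Lambda$ is infinite, so one of them contains a point that is not fixed, and hence contains both fixed points. This contradicts their disjointness and proves the claim.

It follows that $d(p,Z(H))\geq\frac12\left(\log\frac1{4\epsilon}-R\right)$. A convex set far from $p$ has small Euclidean diameter, and every nonempty $Z_R(\gamma)$ with $\gamma\in H\setminus\{1\}$ is convex and accumulates on a point of $\Lambda$. So $Z(H)$ lies in a Euclidean neighborhood of $\Lambda^+\cup\Lambda^-$ whose radius tends to zero with $\epsilon$, at a rate depending only on $R$.

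Pick $\xi\in\Lambda^+$. Once $\epsilon$ is small in terms of $R$, the set $Z(H)$ is covered by the two half-spaces at distance $R$ from $p$ in the directions $\pm\xi$. It meets both, since a nonempty $H$-invariant set accumulates on all of $\Lambda$. The half-spaces are $2R$ apart, so $H$ is not gapless.
\end{proof}

\begin{lemma}\label{boundary}
The set $\partial K$ has bounded weight.
\end{lemma}

\begin{proof}
If $H$ is cyclic, then since $Z(H)\neq\emptyset$, the axis $\partial K$ is covered by the $H$-translates of a segment of length $R$, and Lemma \ref{weights} applies.

Otherwise, fix $\epsilon=\epsilon(g)$ less than $\epsilon_0$, $\epsilon_1$ and the two-dimensional Margulis constant. Since $|\chi(\Sigma)|\leq4g$, the thick-thin decomposition covers $\Sigma$ by boundedly many unit balls and boundedly many annuli. Each annulus surrounds a simple closed geodesic, and each of its points lies on a loop of length at most $\epsilon$ that goes once around the annulus. By Lemma \ref{neck}, the geodesic does not lift to a closed curve in $\tilde\Sigma$, so it represents some $\gamma\in H\setminus\{1\}$. A component of the preimage of the annulus in $\tilde\Sigma$ therefore maps into $Z_{\epsilon_0}(\gamma)$. Thus $\partial K$ is covered by the $H$-translates of boundedly many of the sets in Lemma \ref{weights}.
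\end{proof}

\begin{lemma}\label{path}
Every $x\in Q(H)$ is joined to $K$ by a path of bounded weight.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem in the Klein model, $x$ is within distance $1$ of a tetrahedron with vertices in $Z(H)$. Since triangles are thin, $x$ is at bounded distance from one of its edges $[z,z']$. Say $z\in Z_R(\gamma)$ and $z'\in Z_R(\gamma')$ with $\gamma,\gamma'\in H\setminus\{1\}$, and let $q,q'\in K$ be the projections of $z,z'$ to the respective axes. Then $x$ is at bounded distance from $[z,q]\cup[q,q']\cup[q',z']$, and $[q,q']\subset K$. So it is enough to bound the weight of $[z,q]$.

If $\gamma$ has complex length $\ell+i\theta$ and $y$ is at distance $r$ from its axis, then
$$\sinh^2\tfrac{d(y,\gamma y)}2=\sinh^2\tfrac\ell2\,\cosh^2r+\sin^2\tfrac\theta2\,\sinh^2r.$$
For $y\in[z,q]$, this gives $\sinh\frac{d(y,\gamma y)}2\leq2e^{-d(y,z)}\sinh\frac R2$. Hence $[z,q]$ lies in $Z_{\epsilon_0}(\gamma)$ apart from an initial segment of bounded length, and Lemma \ref{weights} applies.
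\end{proof}

\begin{proof}[Proof of Proposition \ref{fiber}]
Suppose that $d(Q,sQ)\leq R$ for some $s\in G\setminus\Pi$. We must bound $\tau(\phi)$. Put $K=Q$ if $Q$ is a point, and $K=K(H)$ if $Q=Q(H)$. By Lemmas \ref{weights}, \ref{boundary} and \ref{path}, there is a path $P$ from $K$ to $sK$ such that $E=\partial K\cup P$ has bounded weight.

The set $\bigcup_{j\in\BZ}s^j(K\cup P)$ is path connected and $s$-invariant, so it meets every $X_t$ by Fact \ref{cross}. Now $X_t$ is connected, and it is not contained in any $s^jK$, because it accumulates on the whole sphere at infinity. So if it meets $s^jK$, it meets $s^j\partial K$. Thus every $X_t$ meets $G\cdot E$, and Lemma \ref{count} bounds $\tau(\phi)$ in terms of $g$.
\end{proof}

\end{document}
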